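\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tile}{\mathrm{Tile}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A monotile that is aperiodic at every multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hat belongs to a continuum of $13$-gons $\Tile(a,b)$ that tile the plane, but only non-periodically. For the hat, this depends on covering each point just once: the translates of it by a suitable lattice cover the plane evenly. We show that all but countably many of its relatives are aperiodic at every multiplicity. If $a/b\notin\Q(\sqrt3)$, then no family of congruent copies of $\Tile(a,b)$ that covers the plane exactly $k$ times, for any $k$, is invariant under a nonzero translation. This remains true when the copies carry real weights of either sign. If $a/b$ is also not quadratic over $\Q(\sqrt3)$, then there is no doubly periodic multiple tiling even when copies of all sizes are allowed. The proofs rest on a quadratic invariant of the corners of the tile, and use no computer assistance.
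\end{abstract}

\section{Introduction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,auto=right,every node/.style={font=\small}]
\draw[thick,fill=gray!20] (0,0)
 -- node{1} ++(240:1.4142) -- node{2} ++(180:1.4142)
 -- node{3} ++(270:1) -- node{4} ++(330:1)
 -- node{5} ++(330:1) -- node{6} ++(30:1)
 -- node{7} ++(300:1.4142) -- node{8} ++(0:1.4142)
 -- node{9} ++(90:1) -- node{10} ++(150:1)
 -- node{11} ++(60:1.4142) -- node{12} ++(120:1.4142)
 -- node{13} ++(210:1) -- node{14} ++(150:1) -- cycle;
\end{tikzpicture}
\caption{The polygon $\Tile(1,\sqrt2)$, with its edges numbered. It tiles the plane, but no multiple tiling by its congruent copies has a translational symmetry.}
\label{fig:tile}
\end{figure}

A proof that a shape is aperiodic usually begins with the fact that tiles cannot overlap. One tile leaves few possibilities for its neighbours, those choices restrict the next ring of tiles, and eventually a global structure appears. In a \emph{multiple tiling}, almost every point is covered the same number $k$ of times, and this reasoning is no longer available. Tiles overlap freely, and the family need not separate into $k$ ordinary tilings.

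Aperiodicity is easily lost in this setting. Given any polyomino or polykite, take all of its images under the symmetry group of the underlying grid. Every cell is covered equally often, so the result is a periodic multiple tiling. Can a single shape tile the plane, and yet avoid periodicity however many times we cover it?

\subsection{The search for stronger einsteins}

Smith, Myers, Kaplan and Goodman-Strauss \cite{Hat} found the first \emph{einstein}, a topological disk that admits tilings of the plane but no periodic ones. Their hat is the member $\Tile(1,\sqrt3)$ of a family of polygons with two edge lengths, and they proved that $\Tile(a,b)$ is an einstein for all positive $a\ne b$. They then removed the need for reflections with the Spectres \cite{Spectre}. Akiyama and Araki \cite{AA} gave another proof of aperiodicity, in which the frequency of Ammann bars satisfies a quadratic equation. Baake, G\"ahler and Sadun \cite{BGS} and Socolar \cite{Socolar} described the hat tilings as projections from higher dimensions.

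Other advances change the space or the kind of tile. Tsiokos \cite{Tsiokos} announced a strongly aperiodic ball in $\R^3$, and Goodman-Strauss \cite{GS} extended the construction to every odd prime dimension. Greenfeld and Tao \cite{GT} found a tile in high dimension that tiles by translations but has no fully periodic tiling, and an OpenAI preprint \cite{OpenAI} does so in dimension three. Tiling by one polycube is undecidable \cite{DL}, as is tiling the plane by one disconnected polyomino \cite{Poly}. All of these results concern multiplicity one. Those tiles among them that are unions of grid cells have periodic multiple tilings, for the reason given above.

Multiple tilings have mostly been studied for translations. Bolle \cite{Bolle} characterized the convex polygons that form them along a lattice. Building on work of Kolountzakis \cite{Kol}, Liu \cite{Liu} showed that a convex polygon with a multiple tiling by translations also has one along a lattice. We are not aware of an earlier example of a planar monotile shown to have no periodic multiple tiling.

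\subsection{Main result}

A \emph{weighted tiling} assigns real weights to copies of a tile so that the weights covering a point add up to a nonzero constant; precise definitions follow in Section~\ref{sec:terms}. Multiple tilings are the case of positive integer weights.

\begin{theorem}\label{thm:main}
Let $a,b>0$ with $a/b\notin\Q(\sqrt3)$. Then $\Tile(a,b)$ tiles the plane, but no weighted tiling by congruent copies of it has a period. In particular, for every $k\ge1$, no $k$-fold tiling has a period.
\end{theorem}

The existence of a tiling, and the case of ordinary tilings, are due to \cite{Hat}. The rest is new. Under a slightly stronger hypothesis we may also rescale the copies independently.

\begin{theorem}\label{thm:similar}
Suppose that $a/b$ is not a root of a nonzero polynomial of degree at most two over $\Q(\sqrt3)$. Then no locally finite multiple tiling by similar copies of $\Tile(a,b)$ is strongly periodic.
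\end{theorem}

For example, both theorems apply to $\Tile(1,\sqrt[3]2)$, and whenever $a/b$ is transcendental. Theorem~\ref{thm:similar} goes beyond \cite{Hat} even at multiplicity one.

Some arithmetic hypothesis is necessary. If we keep to the twelve orientations that occur in a hat tiling, we can identify it exactly.

\begin{theorem}\label{thm:exact}
Let $a,b>0$, and allow only the copies of $\Tile(a,b)$ obtained by translations and by the twelve symmetries of a regular hexagon with sides parallel to edges of the tile. If $a/b\in\sqrt3\,\Q$, there is a strongly periodic multiple tiling. Otherwise no weighted tiling has a period.
\end{theorem}

Thus the hat itself does not have the stronger property, although polygons arbitrarily close to it do.

The closest precursor of our argument is the coupling proof in \cite[Section~3]{Hat}. That proof compares the two polyiamond tilings obtained by collapsing the edges of one length or the other. It shows that their lattices of periods would be related by a similarity with an impossible scale factor. We also separate the two kinds of edge and arrive at an impossible similarity. However, the proof in \cite{Hat} uses the kite grid and non-crossing strips of tiles, and a multiple tiling provides neither.

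We use instead the cancellation of corners, tested against squares of additive functions. This yields a weighted version, for several orientations at once, of the condition on opposite edges in Bolle's criterion. The use of additive functions in dissection problems goes back to Dehn \cite{Dehn}; see also Laczkovich \cite{Lacz}.

Section~\ref{sec:tile} records six vectors attached to the tile. Section~\ref{sec:corners} introduces the invariant and rules out strongly periodic weighted tilings, and Section~\ref{sec:one} rules out a single period. Section~\ref{sec:sizes} treats copies of different sizes, and Section~\ref{sec:family} the exceptional members of the family.

\subsection{Terminology}\label{sec:terms}

We identify the plane with $\C$ and write
\[
\zeta=e^{i\pi/6},\qquad \omega=\zeta^4,\qquad F=\Q(\sqrt3),\qquad K=\Q(\omega),\qquad E=\Q(\zeta).
\]
Then $E=K\oplus iK=F\oplus iF$. In particular $E\cap\R=F$, and $\sqrt5\notin E$. An \emph{additive} function is a $\Q$-linear one; it need not be continuous.

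Congruences and similarities may reverse orientation. A \emph{weighted tiling} is a family of copies $T$ of a tile, with nonzero real weights $w_T$, such that
\[
\sum_T w_T\,\mathbf 1_T=\kappa\ne0\quad\text{almost everywhere}.
\]
We require the weights to be bounded, and the number of tiles meeting a unit disk to be bounded. The constant $\kappa$ is the \emph{level}. A \emph{$k$-fold tiling}, or \emph{multiple tiling}, has positive integer weights and level $k$. The two boundedness conditions are automatic for multiple tilings by congruent copies.

A \emph{period} is a nonzero translation that preserves the family and its weights. A family is \emph{strongly periodic} if it has two linearly independent periods. A locally finite, strongly periodic family has finitely many tiles modulo its periods, so it too satisfies the boundedness conditions.

\section{The tiles and their displacement vectors}\label{sec:tile}

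We regard $\Tile(a,b)$ as a $14$-gon with one straight angle, and count that vertex as a corner. In the standard position of Figure~\ref{fig:tile}, its edge vectors in anticlockwise order are
\[
b\zeta^8,\ b\zeta^6,\ a\zeta^9,\ a\zeta^{11},\ a\zeta^{11},\ a\zeta,\ b\zeta^{10},\ b,\ a\zeta^3,\ a\zeta^5,\ b\zeta^2,\ b\zeta^4,\ a\zeta^7,\ a\zeta^5 .
\]
They come in seven opposite pairs. The area is the positive definite quadratic form
\[
A(a,b)=\sqrt3\,\bigl(2a^2+\sqrt3\,ab+b^2\bigr).
\]
We need one result from the literature: \emph{for all positive $a\ne b$, the polygon $\Tile(a,b)$ tiles the plane} \cite[Theorems~2.1 and~6.1]{Hat}.

A similar copy is obtained from the standard tile by a map with linear part $z\mapsto s\eta z$ or $z\mapsto s\eta\bar z$, where $s>0$ is its \emph{size} and $|\eta|=1$. We call the copy \emph{even} if $\eta^6=1$ and \emph{odd} if $\eta^6=-1$. These are exactly the copies whose edges are parallel to powers of $\zeta$. The copies in Theorem~\ref{thm:exact} are the even copies of size $1$. Every copy is traversed anticlockwise.

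Let $T$ be an even copy of size $1$. We \emph{lift} its boundary to a closed path in $\C^2$, replacing each $b$-edge $bz$ by $(z,0)$ and each $a$-edge $az$ by $(0,z)$. The lifted edges are $\pm x_k$ and $\pm y_k$, where
\[
x_k=(\omega^k,0),\qquad y_k=(0,i\omega^k),\qquad k\in\Z/3\Z .
\]
Let $t_k(T)$ be the vector from the midpoint of the edge $x_k$ to the midpoint of the edge $-x_k$. Define $u_k(T)$ in the same way from $y_k$, adding the two vectors when there are two such pairs of edges. These are the \emph{displacement vectors} of $T$.

The displacement for a pair is the sum of the lifted edges strictly between its two members. For the standard tile this gives the following table.
\[
\begin{array}{c|cc|cc}
k&\text{edges}&t_k(T)&\text{edges}&u_k(T)\\ \hline
0&8\to2&(\zeta^4,\ 3\zeta^5)&9\to3&(\sqrt3\zeta^5,\ 2\zeta^5+\zeta^7)\\
1&12\to7&(\sqrt3\zeta^7,\ \sqrt3\zeta^{10})&13\to6&(\sqrt3\zeta^7,\ \sqrt3\zeta^{10})\\
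2&1\to11&(\zeta^{10},\ \sqrt3)&4\to14,\ 5\to10&(3,\ \zeta+2\zeta^3)
\end{array}
\]

\begin{lemma}\label{lem:sums}
Give finitely many even copies of size $1$ real weights $w_T$ with sum $m$, and put $t_k=3\sum w_Tt_k(T)$ and $u_k=3\sum w_Tu_k(T)$. There are $c,D\in\C$, with $\Im c=3m$ and $|c|,|D|\le6\sum|w_T|$, such that
\begin{equation}\label{eq:tu}
\begin{aligned}
t_k&=\bigl(2\sqrt3\,im\,\omega^k+\sqrt3\,\bar D,\ \ -\bar c\,\omega^k+3D\omega^{2k}\bigr),\\
u_k&=i\bigl(c\,\omega^k+3D\omega^{2k},\ \ 4\sqrt3\,im\,\omega^k-\sqrt3\,\bar D\bigr).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The formulas are real-linear in $(m,c,D)$, so it suffices to treat one copy of weight $1$. For the standard tile, the table agrees with \eqref{eq:tu} when $c=3\sqrt3+3i$ and $D=\zeta^5$.

Translations and half-turns do not change the displacement vectors. Rotation by $\omega$ replaces $t_k,u_k$ by $\omega t_{k-1},\omega u_{k-1}$, which has the effect of replacing $(c,D)$ by $(c,\bar\omega D)$. Reflection in the real axis reverses the traversal, and replaces $t_k,u_k$ by $-\overline{t_{-k}},\overline{u_{-k}}$. This has the effect of replacing $(c,D)$ by $(-\bar c,-\bar D)$. These operations produce every even copy.
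\end{proof}

\section{Aperiodicity via cancellation of corners}\label{sec:corners}

For an unoriented direction $\theta$, define a formal sum of points
\[
\partial_\theta T=\sum_{e}\bigl([\text{head of }e]-[\text{tail of }e]\bigr),
\]
where $e$ runs over the edges of $T$ parallel to $\theta$. For a finite formal sum $\nu=\sum n_z[z]$ and a function $g$, write $\langle\nu,g\rangle=\sum n_zg(z)$.

\begin{lemma}\label{lem:cancel}
In a weighted tiling by similar copies of $\Tile(a,b)$, we have $\sum_Tw_T\,\partial_\theta T=0$ for every $\theta$. After a suitable rotation of the plane, the even and odd copies together form a weighted tiling by themselves, and it retains all the periods.
\end{lemma}

\begin{proof}
Fix an oriented line in direction $\theta$. At a generic point of it, the jump of $\sum w_T\mathbf 1_T$ across the line is the total weight of the edges running forwards through that point, less the total weight of those running backwards. This quantity is zero. Its change as we pass a point $z$ of the line is, up to sign, the coefficient of $[z]$ in $\sum w_T\partial_\theta T$. That proves the first claim.

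Sort the copies into classes by the direction of their edges modulo $30^\circ$. Edges from different classes are never parallel. Hence the weighted sum of each class has no jumps, and is constant. Some class has a nonzero constant, and we rotate its edges into the directions of the powers of $\zeta$.
\end{proof}

Let $\psi\colon\C\to\R$ be additive, and let $h\in\R$. An edge with vector $e$ and midpoint $z$ contributes $2\psi(e)(\psi(z)-h)$ to $\langle\partial_\theta T,(\psi-h)^2\rangle$. Since the edges come in opposite pairs,
\begin{equation}\label{eq:pair}
\langle\partial_\theta T,(\psi-h)^2\rangle=-2\sum\psi(e)\psi(t),
\end{equation}
where the sum is over the pairs $(e,-e)$ parallel to $\theta$, and $t$ joins the midpoint of $e$ to that of $-e$. The right side depends neither on $h$ nor on the position of $T$. This is our invariant.

Suppose now that $a/b\notin F$. Then $aE\cap bE=0$, so the four $\Q$-spaces $bK$, $iaK$, $ibK$ and $aK$ are independent. The first two contain the edges of even copies of size $1$, and the last two contain those of odd copies. Choose a $\Q$-linear map
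\begin{equation}\label{eq:pi}
\pi\colon\C\to K\times iK,\qquad
\begin{aligned}
\pi(bz)&=(z,0)&&(z\in K),\\
\pi(az)&=(0,z)&&(z\in iK),\\
\pi(z)&=0&&(z\in ibK+aK).
\end{aligned}
\end{equation}
It sends the edges of even copies to their lifts, and the edges of odd copies to zero. Take $\psi=f\circ\pi$, where $f$ is a real-linear functional on $\C^2$. The right side of \eqref{eq:pair} then vanishes for odd copies. For an even copy, in the directions $\omega^k$ and $i\omega^k$ respectively, it equals
\begin{equation}\label{eq:lifted}
-2f(x_k)f(t_k(T))\qquad\text{and}\qquad-2f(y_k)f(u_k(T)).
\end{equation}

The next lemma describes the subspaces on whose annihilator these expressions can add up to zero.

\begin{lemma}\label{lem:plane}
Let $t_k,u_k$ be given by \eqref{eq:tu}, with $m\ne0$ and $\Im c=3m$. Let $\Pi\subset\C^2$ be a real subspace of dimension at most $2$. Suppose that
\[
f(x_k)f(t_k)=f(y_k)f(u_k)=0\qquad(k=0,1,2)
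\]
for every real-linear functional $f$ vanishing on $\Pi$. Then
\[
\Pi=\{(z,pz):z\in\C\},\qquad p=\tfrac12\bigl(\sqrt3\pm i\sqrt5\bigr).
\]
In particular, $\Pi$ has dimension $2$ and contains no nonzero point of $E^2$.
\end{lemma}

\begin{proof}
Dividing by $m$, we may take $m=1$. A vector space is not the union of two proper subspaces. So for each $k$, either $x_k$ or $t_k$ lies in $\Pi$, and either $y_k$ or $u_k$ lies in $\Pi$.

We first show that both coordinate projections $\Pi\to\C$ are onto. The first coordinates of $t_0,t_1,t_2$ form an equilateral triangle. If the first projection is not onto, then some $t_j$ is not in $\Pi$, so $x_j\in\Pi$, and therefore the second projection is not onto either. The second coordinates of $u_0,u_1,u_2$ also form an equilateral triangle. If the second projection is not onto, then likewise some $y_l$ is in $\Pi$, and the first projection is not onto. In either event $\Pi=\R x_j+\R y_l$.

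In that case $t_k\in\Pi$ for $k\ne j$, and $u_k\in\Pi$ for $k\ne l$, so the first coordinates of these four vectors lie in $\R\omega^j$. Put $D_j=\bar D\omega^{-j}$. The condition on $t_k$ reads
\[
\Im\bigl(2i\omega^{k-j}+D_j\bigr)=0,
\]
so $\Im D_j=1$. The condition on $u_k$ reads
\[
\Re\bigl((c+3D_j)\,\omega^{k-j}\bigr)=0 .
\]
It holds for two values of $k$, so $c=-3D_j$. Then $\Im c=-3$, contrary to $\Im c=3$.

Thus $\Pi$ is the graph of an invertible real-linear map. It contains no $x_k$ or $y_k$, so it contains every $t_k$ and $u_k$. It therefore contains $t_0+t_1+t_2=(3\sqrt3\,\bar D,0)$, which forces $D=0$. Now $t_k=\omega^k(2\sqrt3\,i,-\bar c)$, so $\Pi$ is the graph of multiplication by $p=i\bar c/(2\sqrt3)$. From $u_0\in\Pi$ we get $pc=4\sqrt3\,i$, that is, $|c|^2=24$. Hence $c=\pm\sqrt{15}+3i$, giving the stated value of $p$. Finally, $p\notin E$ because $\sqrt5\notin E$.
\end{proof}

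This already excludes strongly periodic weighted tilings by congruent copies. By Lemma~\ref{lem:cancel} we may assume that all copies are even or odd. Take one tile from each orbit of the lattice $\Lambda$ of periods. These representatives have nonzero total weight, because the level is nonzero. After a quarter-turn if necessary, the even ones have total weight $m\ne0$.

Let $\Pi$ be the real span of $\pi(\Lambda)$. If $f$ vanishes on $\Pi$, then $(f\circ\pi)^2$ is a function on $\C/\Lambda$. Pairing it with the identity of Lemma~\ref{lem:cancel} and using \eqref{eq:lifted} gives the hypothesis of Lemma~\ref{lem:plane}. But $\Pi$ is spanned by points of $E^2$, a contradiction.

\section{Tilings with one period}\label{sec:one}

For ordinary tilings by polyforms, one period leads to two by the pigeonhole principle. That argument does not apply here, since overlapping tiles can have infinitely many relative positions. We work instead on long pieces of a cylinder, and show that the errors at the two ends are negligible.

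\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $a\ne b$, a tiling exists by the result quoted in Section~\ref{sec:tile}. Suppose that a weighted tiling by congruent copies has a period $v$. By Lemma~\ref{lem:cancel}, we may assume that all its copies are even or odd.

We pass to the cylinder $\C/\Z v$, so that a tile now means an orbit of tiles. The \emph{height} of a point is its signed distance from the line $\R v$, and the height of a tile is that of one chosen corner. Form a graph on the tiles, joining two of them when they share a corner on the cylinder.

Let $\Delta$ be the diameter of the tile. For $n\in\Z$, let $C_n$ be the set of tiles whose height is within $2\Delta$ of $n$. The \emph{window} $[n,n+L]$ is the set of tiles with height in that interval. There is an integer $N$ such that $|C_n|\le N$ for all $n$, and such that every window of length $L\ge1$ has at most $NL$ tiles. Implied constants below depend only on the tiling and on $v$.

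\medskip\noindent\emph{Choosing the windows.}
Put $\rho_1=1$, and define
\[
L_j=j\rho_j^2,\qquad \rho_{j+1}=NL_j+1 .
\]
Call $n$ \emph{$j$-good} if no two tiles of $C_n$ have graph distance in $(\rho_j,\rho_{j+1}]$. These intervals are disjoint, so each $n$ fails to be $j$-good for at most $N^2$ values of $j$.

Suppose that for some $j$ there is no $n$ with both $n$ and $n+L_j$ being $j$-good. Then the integers that are not $j$-good have lower density at least $1/2$. This can happen for at most $2N^2$ values of $j$. For every large $j$ we may therefore choose a window $[n,n+L_j]$ whose two ends are $j$-good.

Integrating over the corresponding band of the cylinder shows that the window has total weight $\kappa|v|L_j/A(a,b)+O(1)$. Pass to a subsequence of the $j$, and turn the plane through a right angle if necessary. We may then assume that the even tiles in the window have total weight at least $\varepsilon L_j$ in absolute value, for a fixed $\varepsilon>0$. Now fix $\pi$ as in \eqref{eq:pi}.

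\medskip\noindent\emph{Choosing a piece of each window.}
Consider the connected components of the graph induced on the window. At most $2N$ of them meet $C_n\cup C_{n+L_j}$. Make each of these a \emph{piece}, and combine all the other components into one further piece. Choose a piece $G$ whose even tiles have total weight $m$ satisfying
\begin{equation}\label{eq:m}
|m|\ge\frac{\varepsilon L_j}{2N+1}.
\end{equation}

Put $\nu_\theta=\sum_{T\in G}w_T\partial_\theta T$, and let $z$ be a corner of a tile of $G$. If all tiles with a corner at $z$ lie in the window, then they all lie in $G$, and the coefficient of $[z]$ in $\nu_\theta$ is zero by Lemma~\ref{lem:cancel}. Otherwise, every tile of $G$ with a corner at $z$ lies in $C_n\cup C_{n+L_j}$. Hence $\nu_\theta$ is supported on the corners of the tiles in $G\cap(C_n\cup C_{n+L_j})$, and the absolute values of its coefficients add up to $O(1)$. For the combined piece, $\nu_\theta=0$.

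Any two tiles of $G\cap C_n$ are joined by a path inside the window, so their graph distance is less than $\rho_{j+1}$. Since $n$ is $j$-good, that distance is at most $\rho_j$. The images under $\pi$ of their corners therefore differ by $O(\rho_j)$, modulo multiples of $\pi(v)$. The same holds for $G\cap C_{n+L_j}$.

Choose in $\C$ a corner $z$ of a tile of $G\cap C_n$, and a corner $z'$ of a tile of $G\cap C_{n+L_j}$. If just one of these sets is empty, use the corner from the other for both $z$ and $z'$. If both are empty, put $z=z'=0$. Let $d=2$ if $\pi(v)\ne0$, and $d=1$ otherwise. Choose a real subspace $\Pi_j\subset\C^2$ of dimension $d$ that contains $\pi(v)$ and $\pi(z'-z)$.

Let $f$ be a real-linear functional of norm at most $1$ that vanishes on $\Pi_j$. Then $\psi=f\circ\pi$ is defined on the cylinder, and $\psi(z')=\psi(z)$. Consequently $\psi-\psi(z)=O(\rho_j)$ on the support of $\nu_\theta$, at both ends of the window, and
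\[
\langle\nu_\theta,(\psi-\psi(z))^2\rangle=O(\rho_j^2).
\]
Let $t_k,u_k,c,D$ be the quantities of Lemma~\ref{lem:sums} for the even tiles of $G$. By \eqref{eq:pair}, \eqref{eq:lifted} and \eqref{eq:m},
\begin{equation}\label{eq:approx}
f(x_k)f(t_k/m)=O(1/j),\qquad f(y_k)f(u_k/m)=O(1/j).
\end{equation}

\medskip\noindent\emph{Passing to the limit.}
We have $\sum_{T\in G}|w_T|=O(L_j)$, so $c/m$ and $D/m$ are bounded. Pass to a subsequence along which they converge, and along which $\Pi_j$ converges to a subspace $\Pi$ of dimension $d$. Then $\pi(v)\in\Pi$.

Every functional vanishing on $\Pi$ is a limit of functionals vanishing on the $\Pi_j$. By \eqref{eq:approx}, the limits of $t_k/m$ and $u_k/m$ satisfy the hypothesis of Lemma~\ref{lem:plane}, with total weight $1$. That lemma gives $d=2$, so $\pi(v)\ne0$. But then $\pi(v)$ is a nonzero point of $E^2$ in $\Pi$, which the lemma excludes.
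\end{proof}

\section{Copies of several sizes}\label{sec:sizes}

In this section we prove Theorem~\ref{thm:similar}. The difficulty is that an $a$-edge of one copy can have the same length as a $b$-edge of another, so that no additive function separates the two kinds of edge. Positivity of the weights will show that this cannot happen.

Suppose that there is a locally finite, strongly periodic multiple tiling by similar copies. By Lemma~\ref{lem:cancel}, we may assume that every copy is even or odd. Let $\kappa>0$ be the level, and let $v_1,v_2$ be a positively oriented basis of the lattice $\Lambda$ of periods. Choose representatives $T_j$ for the finitely many orbits of tiles, with weights $w_j>0$ and sizes $s_j$.

Given an $F$-linear map $\sigma\colon\R\to\R$, extend it to $\C$ by $\sigma(x+iy)=\sigma(x)+i\sigma(y)$. Then $\sigma(x\zeta^n)=\sigma(x)\zeta^n$ for real $x$. We write $\det(z,z')=\Im(\bar zz')$.

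\begin{lemma}\label{lem:area}
For every such $\sigma$,
\[
\sum_jw_j\,A\bigl(\sigma(s_ja),\sigma(s_jb)\bigr)=\kappa\det(\sigma v_1,\sigma v_2).
\]
\end{lemma}

\begin{proof}
Consider polygons whose edges are parallel to powers of $\zeta$. Define the \emph{$\sigma$-area} of such a polygon to be the signed area of the closed path through the images of its corners. This is invariant under translation. It is also unaffected by subdividing an edge, because $\sigma$ maps each line in one of these directions into a line. It therefore extends linearly to finite linear combinations of indicator functions of such polygons. The left side of the formula is the $\sigma$-area of $\sum w_j\mathbf 1_{T_j}$.

The lattice $\Lambda$ has a fundamental domain that is a finite union of axis-parallel rectangles. We may cut any such linear combination along the translates of this domain, and move the pieces into one of them. Hence two combinations have the same $\sigma$-area if the sums of their $\Lambda$-translates agree.

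Take the parallelogram spanned by $v_1,v_2$, and replace each side by a path of one horizontal and one vertical segment, using translated paths for opposite sides. Let $g$ be the winding number of the resulting closed path. The $\Lambda$-translates of $g$ sum to $1$, since their boundaries cancel and $\int g=\det(v_1,v_2)$. Opposite sides of the image path are again translates, so $g$ has $\sigma$-area $\det(\sigma v_1,\sigma v_2)$. Comparing $\sum w_j\mathbf 1_{T_j}$ with $\kappa g$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sizes}
After rescaling the plane, every $s_j$ lies in $F$, and $v_1,v_2\in aE+bE$.
\end{lemma}

\begin{proof}
Rescale so that $s_1=1$. If $\sigma$ vanishes on $\Re v_1$ and $\Im v_1$, then the right side in Lemma~\ref{lem:area} is zero. Since $A$ is positive definite and the weights are positive, $\sigma$ then vanishes on all the numbers $s_ja$ and $s_jb$. These numbers therefore lie in the $F$-span of $\Re v_1$ and $\Im v_1$. As $a$ and $b$ are independent over $F$, that span is $aF+bF$. Thus $v_1\in aE+bE$, and the same argument applies to $v_2$.

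Put $r=a/b$. From $s_jb\in aF+bF$ we get $s_j=\alpha+\beta r$ with $\alpha,\beta\in F$. From $s_ja\in aF+bF$ we get $\beta r^2\in F+rF$. The hypothesis on $r$ gives $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:similar}]
Choose a $\Q$-linear map $\pi\colon\C\to\C^2$ with $\pi(bz+az')=(z,z')$ for $z,z'\in E$. Unlike \eqref{eq:pi}, this map retains the odd copies. Write $\pi(v_n)=(\alpha_n,\beta_n)\in E^2$ for $n=1,2$, and let $\Pi$ be the real span of these two vectors.

Apply Lemma~\ref{lem:area} with $\sigma(a)=x$ and $\sigma(b)=y$, where $x,y$ are arbitrary real numbers. It gives
\[
\Bigl(\sum_jw_js_j^2\Bigr)A(x,y)=\kappa\det(y\alpha_1+x\beta_1,\ y\alpha_2+x\beta_2).
\]
Taking $x=0$ shows that $\alpha_1,\alpha_2$ are independent over $\R$. Thus $\Pi$ is the graph of a real-linear map $Mz=pz+q\bar z$, and
\[
\det(yI+xM)=y^2+\sqrt3\,xy+2x^2 .
\]
It follows that $M$ has no real eigenvalue, and that
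\[
\Re p=\frac{\sqrt3}2,\qquad |p|^2-|q|^2=2,\qquad M^{-1}z=\frac{\bar pz-q\bar z}{2}.
\]
It suffices to prove that $q=0$. For then $p=(\sqrt3\pm i\sqrt5)/2\notin E$, whereas $p=\beta_1/\alpha_1\in E$.

Rescale each even $T_j$ to size $1$ and give it weight $w_js_j^2$. Let $m,c,D,t_k,u_k$ be the resulting quantities of Lemma~\ref{lem:sums}. Each odd $T_j$ is $i$ times an even copy; treating those copies in the same way gives $m',c',D',t_k',u_k'$. If $f$ vanishes on $\Pi$, then $f\circ\pi$ is $\Lambda$-periodic. Lemma~\ref{lem:cancel} and \eqref{eq:pair}, in the directions $\omega^k$ and $i\omega^k$, give
\begin{equation}\label{eq:two}
\begin{aligned}
f(x_k)f(t_k)+f(iy_k)f(iu_k')&=0,\\
f(y_k)f(u_k)+f(ix_k)f(it_k')&=0 .
\end{aligned}
\end{equation}
If the copies all have the same parity, Lemma~\ref{lem:plane} applies to $\Pi$ or to $i^{-1}\Pi$, and yields $q=0$. So assume that $m,m'>0$.

Since $M$ has no real eigenvalue, $(e,0)$ and $(0,e)$ form a basis of $\C^2/\Pi$ for every $e\ne0$. In the first line of \eqref{eq:two}, take a nonzero $f$ that vanishes on $\Pi$ and $iy_k$. In the second, take one that vanishes on $\Pi$ and $ix_k$. We obtain
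\begin{equation}\label{eq:weak}
t_k\in\Pi+\R\,(0,\omega^k),\qquad u_k\in\Pi+\R\,(i\omega^k,0).
\end{equation}
Writing $t_k=(\alpha,\beta)$, the first condition says that $\omega^{-k}(M\alpha-\beta)$ is real. Writing $u_k=(\alpha,\beta)$, the second says that $(i\omega^{k})^{-1}(M^{-1}\beta-\alpha)$ is real.

By \eqref{eq:tu}, each of these two expressions has the form $C+P\omega^k+Q\omega^{-k}$, with $C,P,Q$ independent of $k$. Such an expression can be real for all three values of $k$ only if $P=\bar Q$. In both cases $P=-2\sqrt3\,imq-3D$, and the two conditions become
\[
-2\sqrt3\,imq-3D=\sqrt3\,(\bar pD+\bar q\bar D)=-\frac{\sqrt3}2\,(pD+\bar q\bar D).
\]
The second equality gives $(p+2\bar p)D+3\bar q\bar D=0$. Substituting this into the first gives
\[
D=\gamma mq,\qquad\text{where}\quad\gamma=\frac{6i}{p-\bar p-3\sqrt3}\ne0 .
\]
Since $m\ne0$, we conclude that
\begin{equation}\label{eq:q}
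(p+2\bar p)\,\gamma q+3\bar\gamma\,\bar q^{\,2}=0 .
\end{equation}

Now take $f$ in \eqref{eq:two} to vanish on $x_k$ or on $y_k$ instead. This shows that $t_k',u_k'$ satisfy \eqref{eq:weak} with $i^{-1}\Pi$ in place of $\Pi$. That plane is the graph of $z\mapsto pz-q\bar z$. Since $m'\ne0$, equation \eqref{eq:q} also holds with $-q$ in place of $q$. Adding the two equations gives $q=0$.
\end{proof}

\section{The exceptional members of the family}\label{sec:family}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The spaces $bK$ and $iaK$ coincide if $a/b\in\sqrt3\,\Q$, and otherwise meet only in $0$.

In the second case, the first two conditions in \eqref{eq:pi} can be satisfied. The third is needed only when odd copies are present. The argument of Section~\ref{sec:one}, with no rotation of the plane, therefore shows that no weighted tiling by even copies has a period.

In the first case, the edge vectors of the standard tile $T$ generate a lattice $\Gamma\subset bK$. Each edge is carried onto the opposite edge of its pair by a translation in $\Gamma$. All jumps of $\sum_{z\in\Gamma}\mathbf 1_{T+z}$ therefore cancel, and this function is constant almost everywhere. The translates $T+z$ form a strongly periodic multiple tiling.
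\end{proof}

Although the hat is exceptional, its aperiodicity at multiplicity one can be recovered from Theorem~\ref{thm:main}. By \cite[Theorem~6.1]{Hat}, changing the edge lengths turns every hat tiling into a combinatorially equivalent tiling by $\Tile(1,\sqrt2)$, with all tiles in the same orientations. A period of the first tiling would give a period of the second.

The number $p$ of Lemma~\ref{lem:plane} is also visible in ordinary hat tilings. Its modulus is $\sqrt2$, and it makes an angle of $\tan^{-1}\sqrt{3/5}$ with the imaginary axis. These are the scale factor and the limiting angle observed in \cite[Section~2]{Hat} when the two polyiamond tilings are superimposed.

\section{Conclusion}

Outside a countable set of ratios $a/b$, the $13$-gon $\Tile(a,b)$ excludes every translational symmetry even when its copies may overlap and carry weights of either sign. It also excludes strongly periodic multiple tilings when its copies may have different sizes. Several questions remain.

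\begin{itemize}
\item Which ratios in $\Q(\sqrt3)$ allow a periodic multiple tiling when all congruent copies are permitted? Those in $\sqrt3\,\Q$ do, by Theorem~\ref{thm:exact}, and so does $1$, since $\Tile(1,1)$ tiles periodically \cite{Hat}. We have not settled the others.
\item Does Theorem~\ref{thm:similar} extend to a single period, or to weights of both signs? Our proof uses two periods in Lemma~\ref{lem:area} and positivity in Lemma~\ref{lem:sizes}.
\item Does a Spectre admit a periodic multiple tiling? Its underlying polygon is $\Tile(1,1)$, to which the map \eqref{eq:pi} does not apply.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AA} S.~Akiyama and Y.~Araki. An alternative proof for an aperiodic monotile. \emph{Discrete Comput. Geom.} 74 (2025), 771--792.

\bibitem{BGS} M.~Baake, F.~G\"ahler and L.~Sadun. Dynamics and topology of the Hat family of tilings. arXiv:2305.05639.

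\bibitem{Bolle} U.~Bolle. On multiple tiles in $E^2$. In \emph{Intuitive Geometry (Szeged, 1991)}, North-Holland, 1994, 39--43.

\bibitem{Dehn} M.~Dehn. \"Uber Zerlegung von Rechtecken in Rechtecke. \emph{Math. Ann.} 57 (1903), 314--332.

\bibitem{DL} E.~D.~Demaine and S.~Langerman. Tiling 3D space by (translates of) a single polycube is undecidable. arXiv:2610.12392.

\bibitem{GS} C.~Goodman-Strauss. Strongly aperiodic monotiles in each odd prime dimension of Euclidean space. arXiv:2612.27578.

\bibitem{GT} R.~Greenfeld and T.~Tao. A counterexample to the periodic tiling conjecture. \emph{Ann. of Math.} 200 (2024), 301--363.

\bibitem{Kol} M.~N.~Kolountzakis. On the structure of multiple translational tilings by polygonal regions. \emph{Discrete Comput. Geom.} 23 (2000), 537--553.

\bibitem{Lacz} M.~Laczkovich. Tilings of polygons with similar triangles. \emph{Combinatorica} 10 (1990), 281--306.

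\bibitem{Liu} B.~Liu. Periodic structure of translational multi-tilings in the plane. \emph{Amer. J. Math.} 143 (2021).

\bibitem{OpenAI} OpenAI. A translational tile with no fully periodic tiling in dimension three. Preprint, September 2026, github.com/openai/math.

\bibitem{Hat} D.~Smith, J.~S.~Myers, C.~S.~Kaplan and C.~Goodman-Strauss. An aperiodic monotile. \emph{Combinatorial Theory} 4(1) (2024). arXiv:2303.10798.

\bibitem{Spectre} D.~Smith, J.~S.~Myers, C.~S.~Kaplan and C.~Goodman-Strauss. A chiral aperiodic monotile. \emph{Combinatorial Theory} 4(2) (2024).

\bibitem{Socolar} J.~E.~S.~Socolar. Quasicrystalline structure of the hat monotile tilings. \emph{Phys. Rev. B} 108 (2023), 224109.

\bibitem{Poly} \emph{Tiling the plane by a single disconnected polyomino is undecidable}. arXiv:2612.35666.

\bibitem{Tsiokos} I.~Tsiokos. A strongly aperiodic monotile in three dimensions. arXiv:2609.19214.

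\end{thebibliography}
\end{document}
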